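# An Elementary Proof of Prokhorov Metric Convergence for Partial Sums of Reconstructed Functional Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutta and Kokoszka proved that the partial sum process of sparsely observed, strongly mixing random functions approaches a Brownian motion at a polynomial rate in the Prokhorov metric. We give a short proof of this theorem, covering fixed, growing and unbounded domains. A change of variable reduces all three cases to the unit interval. One dyadic expansion then discretizes both processes, and Lindeberg's replacement method compares the discretizations. The only result on dependent variables that we quote is Davydov's covariance inequality. The proof also yields an explicit exponent, under a weaker mixing condition.

*Keywords:* functional time series, invariance principle, Lindeberg method, sparse functional data, strong mixing

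*2020 MSC:* 60F17, 62M10, 62R10

## 1. Introduction

Many procedures for functional time series are calibrated by an invariance principle, among them change point tests [1] and self-normalized tests [2]. Some applications also need a rate of convergence. To validate open-ended monitoring of reconstructed curves, Kutta and Kokoszka [3, Theorem 4.1] showed that the partial sum process $P_N$ is within Prokhorov distance $CN^{-\tau}$ of its Brownian limit $W$, for some $\tau>0$.

This paper gives a simpler proof of their theorem. First, we map the domain onto $[0,1]$. This turns the tail condition into a Hölder condition and the length of the domain into a scale factor, so that neither process has to be truncated. Second, $P_N$ and $W$ satisfy the same fourth moment bound on rectangles, and one geometric series controls both discretization errors. Third, we replace adjacent blocks of $P_N$ directly by increments of $W$. No high-dimensional central limit theorem is quoted, no blocks are discarded, and no intermediate Gaussian law appears. Finally, we work with Lipschitz test functions throughout, so Wasserstein bounds follow at once.

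Section 2 compares the argument with earlier work, and Section 3 fixes notation. The theorem is stated in Section 4, and a consequence is drawn in Section 5. Appendix A contains the complete proof.

## 2. Discussion of related research

**Rates in invariance principles** Quantitative limit theorems for dependent Banach space valued variables were obtained by Dehling [4]. For scalar processes, Prokhorov rates under $\alpha$-mixing are given in [5], and Wasserstein rates for slowly mixing dynamical systems in [6]. Coutin and Decreusefond [7] combine Lipschitz test functions with a coarse time grid and Stein's method, and [8] extends this to real-valued $\phi$-mixing sequences. Barbour, Ross and Zheng [9] derive Prokhorov bounds for processes by smoothing test functions.

**Origin of the techniques** The individual tools used here are classical. The replacement method is Lindeberg's [10], and its combination with smoothing to bound the Prokhorov distance is familiar from Yurinskii [11]. Rio [12] developed the method for strongly mixing sequences. Our expansion (A.6) has the form of the dependent Lindeberg lemma of Bardet, Doukhan, Lang and Ragache [13]. Cutting a product at its largest time gap is a standard device; see [14]. Lemma A.3 is a Kolmogorov–Chentsov argument with rectangular increments, in the spirit of [15]. Our contribution is the reduction and the arrangement that make these tools sufficient.

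**Comparison to the existing proof** The theorem, its framework and the plan of discretizing before comparing are due to [3], which contains the only earlier proof known to us. Table 1 shows what changes.

| Task | Proof in [3] | This paper |
|---|---|---|
| Unbounded domain | Truncation, with separate tail analyses of $P_N$ and $W$ | Change of variable |
| Discretization | Entropy bounds, and de Acosta's estimates for Banach-valued Brownian motion | One dyadic sum for both processes |
| Gaussian approximation | Quoted theorem for high-dimensional mixing vectors | Taylor's formula |
| Passage to the long-run covariance | Wasserstein formula for Gaussian laws, and the Powers–Størmer inequality | One term of the same Taylor formula |

*Table 1: Ingredients of the two proofs.*

## 3. Preliminaries

### 3.1. Notation

**Norms** We write $|\cdot|$ for the maximum norm of a vector, $x[\ell]$ for its $\ell$th coordinate, and $\|\cdot\|$ for the supremum norm of a function. For a random vector or function $Z$, $\|Z\|_r$ is the $L^r(\mathbb P)$ norm of $|Z|$ or $\|Z\|$, respectively.

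**Function spaces** The intervals $I_2\subset I_1$ are compact or equal to $\mathbb R$. The space $\mathcal C_0(I,\mathbb R^d)$ consists of the continuous functions on $I$, required to vanish at $\pm\infty$ if $I=\mathbb R$. Processes indexed by $[0,1]\times I_2$ are viewed in the space $L^\infty$ of bounded functions with the supremum norm. Each process below takes values in a separable subspace and is Borel measurable.

### 3.2. Probability on function spaces

**The Prokhorov metric** Let $A^\chi$ be the open $\chi$-neighborhood of $A$. The distance $\pi_\infty(Z,Z')$ is the infimum of all $\chi>0$ such that $\mathbb P(Z\in A)\le\mathbb P(Z'\in A^\chi)+\chi$ for all Borel sets $A$, and likewise with $Z,Z'$ exchanged.

**Lipschitz test functions** For integrable $Z,Z'$, put
$$\mathcal D(Z,Z')=\sup\{|\mathbb Eh(Z)-\mathbb Eh(Z')|: h\text{ is 1-Lipschitz}\}.$$
This distance satisfies the triangle inequality and is at most $\|Z-Z'\|_1$. The function $h=(\chi-\operatorname{dist}(\cdot,A))_+$ gives $\mathbb P(Z\in A)\le\mathbb P(Z'\in A^\chi)+\mathcal D(Z,Z')/\chi$. Hence
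$$\pi_\infty(Z,Z')^2\le\mathcal D(Z,Z').\tag{1}$$

**Strong mixing** For a sequence of random elements, $\alpha(r)$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over all $b\ge1$, all events $A$ determined by the terms up to time $b$, and all events $B$ determined by the terms from time $b+r$ on. Let the real variables $U$ and $U'$ be measurable with respect to such a past and future. Davydov's inequality [16, Corollary A.2] states that
$$|\operatorname{Cov}(U,U')|\le8\,\alpha(r)^{1-1/p_1-1/p_2}\|U\|_{p_1}\|U'\|_{p_2}\qquad\text{if } 1/p_1+1/p_2<1.\tag{2}$$

## 4. The invariance principle for sparse functional data

### 4.1. The framework

As in [3], the latent functions $X_1,X_2,\ldots$ take values in $\mathcal C_0(I_1,\mathbb R^d)$. One observes reconstructions
$$X_{i,M}=\mathscr A_M(X_i,\delta_{i,M})\in\mathcal C_0(I_2,\mathbb R^d),$$
where $\mathscr A_M$ is a measurable map and $\delta_{i,M}$ is a random distortion. For $M=M_N$, define
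$$P_N(\lambda,u)=\frac1{\sqrt N}\sum_{i=1}^{\lfloor\lambda N\rfloor}\{X_{i,M_N}(u)-\mathbb EX_{i,M_N}(u)\},\qquad\lambda\in[0,1],\ u\in I_2.$$
Let $P_N^{lin}$ be the linear interpolation of $P_N$ between the times $i/N$.

### 4.2. The bound on the Prokhorov distance

**Assumption 1.** There are constants $J>4$, $\xi>1/2$, $\nu>2+8/(J-4)$ and $\gamma,C_1,C_2,C_3>0$ such that, for all values of the indices and arguments:

i) (Dependence) The sequence $(X_i)$ is weakly stationary, and for each $M$ the sequence $(X_i,\delta_{i,M})_{i\ge1}$ satisfies $\alpha(r)\le C_1r^{-\nu}$.

ii) (Smoothness and moments) $\mathbb E\|X_i\|^J\le C_2$ and $\mathbb E|X_i(u)-X_i(v)|^J\le C_2|u-v|^{\xi J}$.

iii) (Approximation) On $I_2$, we have $\mathbb E\|X_i-X_{i,M_N}\|^J\le C_3N^{-\gamma}$ and $\mathbb E|X_{i,M_N}(u)-X_{i,M_N}(v)|^J\le C_3|u-v|^{\xi J}$.

This is Assumption 1 of [3], except that the stronger condition $\nu>3+9/(J-4)$ is imposed there. Put
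$$s=\min(1/18,\ \gamma/J).$$

**Assumption 2.** One of the following holds.

i) (Fixed domain) $I_2$ is a fixed compact interval, of length at most $C_4$.

ii) (Growing domain) $I_2=I_2(N)$ is compact, with $|I_2(N)|\le C_4N^\rho$ for some $0<\rho<2s/9$.

iii) (Unbounded domain) $I_1=I_2=\mathbb R$, and there are $\kappa,C_5>0$ such that, for all $y>0$ and every $X\in\{X_i,X_{i,M}:i,M\ge1\}$,
$$\mathbb E\sup_{|u|>y}|X(u)|^2\le C_5\exp(-y^\kappa).$$

Part ii) makes explicit the requirement in [3] that $\rho$ be sufficiently small.

By weak stationarity, $\Gamma_t[\ell,\ell'](u,v)=\operatorname{Cov}(X_i[\ell](u),X_{i+t}[\ell'](v))$ does not depend on $i$. The long-run covariance kernel is
$$c=\sum_{t\in\mathbb Z}\Gamma_t.\tag{3}$$
Let $W$ be the centered Brownian motion in $\mathcal C_0(I_2,\mathbb R^d)$ with
$$\mathbb E\,W[\ell](\lambda,u)\,W[\ell'](\lambda',v)=\min(\lambda,\lambda')\,c[\ell,\ell'](u,v).$$

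**Theorem 4.1.** *Suppose that Assumptions 1 and 2 hold. Put $L=(1+|I_2|)^{1/2}$ if $I_2$ is compact, and $L=1$ if $I_2=\mathbb R$. Then, for all $N\ge1$,*
$$\mathcal D(P_N,W)\le CLN^{-s/9}.\tag{4}$$
*In particular,*
$$\pi_\infty(P_N,W)\le CN^{-\tau},\tag{5}$$
*where $\tau=s/18$ for a fixed or unbounded domain, and $\tau=s/18-\rho/4>0$ for a growing domain. The constants $C$ depend only on $d$ and the constants in Assumptions 1 and 2.*

Statement (5) is Theorem 4.1 of [3]. We have not tried to optimize $\tau$.

**Remark 1.** Two conventions need comment.

i) In [3] the kernel is written as $\Gamma_0+2\sum_{t\ge1}\Gamma_t$. The kernel (3) is its symmetrization under $(\ell,u)\leftrightarrow(\ell',v)$. The two therefore agree whenever the former is a covariance kernel.

ii) The length of a fixed domain must be counted among the constants. To see this, let the fully observed $X_i$ be i.i.d. sums of disjoint unit tent functions with independent random signs. Then $\|P_N\|\le\sqrt N$, while $\|W\|\to\infty$ in probability as the domain grows.

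**Outline of the proof of Theorem 4.1.** Lemma A.1 reduces the problem to $I_2=[0,1]$, at the cost of the factor $L$. Lemma A.2 draws from (2) everything we need about dependence.

*Step 1:* Replacing $P_N$ and $W$ by their values on a grid of mesh $2^{-m}$ costs $C(2^{-m/4}+N^{-1/4})$ in $\mathcal D$ (Lemma A.3).

*Step 2:* The vectors formed by any $q$ values of the two processes are within distance $CqN^{-s}$ (Lemma A.4).

The grid has $q\le C4^m$ values, and balancing the two errors gives (4).

## 5. Mathematical consequences

Let $\mathcal W_r(Z,Z')$ be the infimum of $\|Z-Z'\|_r$ over all couplings. The following corollary gives the Wasserstein bound of [3, Section 5] with explicit exponents. For a growing domain, its right side decays once $\rho$ is small enough.

**Corollary 1.** *Under Assumptions 1 and 2, there is a coupling of $P_N^{lin}$ and $W$ such that, for all $1\le r<4$,*
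$$\mathcal W_r(P_N^{lin},W)\le\|P_N^{lin}-W\|_r\le CLN^{-s(4-r)/(27r)}.$$

*Proof.* By Lemmas A.1 and A.3, $\|P_N-P_N^{lin}\|_4\le CLN^{-1/4}$ and $\|P_N^{lin}\|_4+\|W\|_4\le CL$. Thus (4) also holds for $P_N^{lin}$. Both $P_N^{lin}$ and $W$ lie in a separable Banach space, from which 1-Lipschitz functions extend to $L^\infty$. The Kantorovich–Rubinstein theorem [17, Theorem 11.8.2] gives $\mathcal W_1=\mathcal D$ there. So some coupling has $\|P_N^{lin}-W\|_1\le CLN^{-s/9}$. Now use $\|Z\|_r\le\|Z\|_1^{\vartheta}\|Z\|_4^{1-\vartheta}$ with $\vartheta=(4-r)/(3r)$. ∎

## Appendix A. Proof of Theorem 4.1

### A.1. Preliminaries

Throughout, $C$ denotes a constant as in Theorem 4.1, which may change from line to line. Fix $N$ and define, on $I_2$,
$$Y_i=X_{i,M_N}-\mathbb EX_{i,M_N},\qquad\varepsilon_i=X_i-\mathbb EX_i.$$
Assumption 1 says that $\nu(1-4/J)>2$ and $\xi>1/2$. We can therefore fix a small $\theta\in(0,1)$ and $p\in(4,J)$ with
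$$\frac1p=\frac\theta2+\frac{1-\theta}J,\qquad\nu\Big(1-\frac4p\Big)>2,\qquad(1-\theta)\xi\ge\frac12.$$

**Lemma A.1** (Change of variable)**.** *It suffices to prove $\mathcal D(P_N,W)\le CN^{-s/9}$ when $I_2=[0,1]$ and, for all $i$ and $V\in\{Y_i,\varepsilon_i\}$,*
$$\|V\|_p\le1,\qquad\|V(u)-V(v)\|_p\le|u-v|^{1/2},\qquad\|Y_i-\varepsilon_i\|_p\le N^{-\gamma/J}.\tag{A.1}$$

*Proof.* Assumption 1 gives $\|V\|_J\le C$, $\|Y_i-\varepsilon_i\|_J\le CN^{-\gamma/J}$ and
$$\|V(u)-V(v)\|_J\le C\min(1,|u-v|)^\xi.$$
We first find a map $g:I_2\to[0,1]$ such that
$$\|V(u)-V(v)\|_p\le CL\,|g(u)-g(v)|^{1/2}.\tag{A.2}$$

If $I_2$ is compact, take the increasing affine bijection onto $[0,1]$, and use $\min(1,x)^\xi\le x^{1/2}$. (If $I_2$ is a single point, take $g=0$.)

If $I_2=\mathbb R$, take $g(u)=\frac12+\frac u{2(1+|u|)}$, and let $|u|\le|v|$. Within distance 1 of $u$ we have $g'\ge\frac12(2+|u|)^{-2}$, so
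$$\min(1,|u-v|)\le2(2+|u|)^2|g(u)-g(v)|.$$
The tail condition gives $\|V(u)-V(v)\|_2\le C\exp(-|u|^\kappa/2)$. By Hölder's inequality $\|\cdot\|_p\le\|\cdot\|_2^\theta\|\cdot\|_J^{1-\theta}$,
$$\|V(u)-V(v)\|_p\le Ce^{-\theta|u|^\kappa/2}\min(1,|u-v|)^{1/2}\le C|g(u)-g(v)|^{1/2}.$$
This proves (A.2).

Now write $V=CL\,\tilde V\circ g$ with $\tilde V$ continuous on $[0,1]$. If $I_2=\mathbb R$, this means setting $\tilde V(0)=\tilde V(1)=0$. If $I_2$ is a point, we take $\tilde V$ constant. For $C$ large enough the functions $\tilde V$ satisfy (A.1), at the endpoints by Fatou's lemma. The transformation is deterministic and linear. It thus preserves centering, mixing and weak stationarity, and it carries $P_N,W$ to the corresponding processes $\tilde P_N,\tilde W$. Composition with $g$ does not increase the supremum norm, so $\mathcal D(P_N,W)\le CL\,\mathcal D(\tilde P_N,\tilde W)$. ∎

From now on we assume $I_2=[0,1]$ and (A.1). Let $\mathcal F_b$ be generated by $(X_i,\delta_{i,M_N})_{i\le b}$. Call a sequence $(y_i)$ of real random variables *admissible* if each $y_i$ is a centered function of $(X_i,\delta_{i,M_N})$ with $\|y_i\|_p\le1$.

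**Lemma A.2** (Mixing sums)**.** *Let $(y_i)$ and $(y_i')$ be admissible, let $b,n,n'\ge0$, and put $S=\sum_{i=b+1}^{b+n}y_i$ and $S'=\sum_{i=b+1}^{b+n'}y_i'$.*

*a) $\|S\|_4\le C\sqrt n$.*

*b) If $F$ is $\mathcal F_b$-measurable and $|F|\le1$, then $|\operatorname{Cov}(F,S)|+|\operatorname{Cov}(F,SS')|\le C$.*

*c) If $y_i=\varepsilon_i[\ell](u)$ and $y_i'=\varepsilon_i[\ell'](v)$, then $|c[\ell,\ell'](u,v)|\le C$ and*
$$\big|\mathbb ESS'-\min(n,n')\,c[\ell,\ell'](u,v)\big|\le C.$$

*Proof.* Consider a product of at most four factors, each of $L^p$ norm at most 2. Cut it into an earlier and a later group, separated by a time gap $r\ge0$. Apply (2) with $p_1$ and $p_2$ equal to $p$ divided by the sizes of the groups, or Hölder's inequality if $r=0$. The covariance of the two partial products is then at most, in absolute value,
$$\omega(r):=C(1+r)^{-\nu(1-4/p)},\qquad\text{and}\qquad\sum_{r\ge0}(1+r)\,\omega(r)\le C.\tag{A.3}$$
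If one group is a single centered factor, this covariance is the expectation of the whole product.

a) For $i\le j\le k\le l$, cut at the largest of the three gaps, of size $r$. This gives
$$|\mathbb Ey_iy_jy_ky_l|\le\omega(r)+\omega(j-i)\,\omega(l-k),$$
where the last term is needed only for the middle cut. Since $r<n$, at most $3n(1+r)^2\le3n^2(1+r)$ quadruples have largest gap $r$. Hence
$$\mathbb ES^4\le24\Big\{3n^2\sum_r(1+r)\omega(r)+\Big(n\sum_r\omega(r)\Big)^2\Big\}\le Cn^2.$$

b) Regard $\bar F=F-\mathbb EF$ as a centered factor at time $b$. Then $|\mathbb E\bar Fy_i|\le\omega(i-b)$, which is summable over $i>b$. For $b<i\le j$, cutting at the larger gap gives
$$|\mathbb E\bar Fy_iy_j'|\le\omega(\max(i-b,\,j-i)).$$
At most $2(1+r)$ pairs have maximum $r$, so these bounds sum to at most $C$. The pairs with $j<i$ are treated in the same way.

c) We have $\mathbb Ey_iy_{i+t}'=\Gamma_t[\ell,\ell'](u,v)$, which is at most $\omega(|t|)$ in absolute value. This bounds $c$. The number of terms of $SS'$ with lag $t$ differs from $\min(n,n')$ by at most $|t|$. The error is therefore at most $\sum_t|t|\,\omega(|t|)\le C$. ∎

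### A.2. Proof of Theorem 4.1

**Step 1: Discretization** For $x\in[0,1]$ and $j\ge0$, let $[x]_j=2^{-j}\lfloor2^jx\rfloor$. For a function $Z$ on $[0,1]^2$, let $Z^{(m)}(\lambda,u)=Z([\lambda]_m,[u]_m)$.

**Lemma A.3.** *We have $\|P_N-P_N^{lin}\|_4\le N^{-1/4}$. For $Z\in\{P_N^{lin},W\}$ and $m\ge0$,*
$$\|Z\|_4\le C,\qquad\|Z-Z^{(m)}\|_4\le C2^{-m/4}.$$

*Proof.* We use the following fact twice: the maximum of $n$ variables with $L^4$ norm at most $A$ has $L^4$ norm at most $n^{1/4}A$. Since $\|P_N-P_N^{lin}\|\le N^{-1/2}\max_{i\le N}\|Y_i\|$, the first claim follows.

For the other claims we may treat each coordinate separately, so let $d=1$. Let $\varphi$ be a functional of the form $\varphi(f)=f(u)$ or $\varphi(f)=(f(u)-f(v))/|u-v|^{1/2}$. By (A.1), the sequences $(\varphi(Y_i))$ and $(\varphi(\varepsilon_i))$ are admissible. We claim that, for $\lambda'<\lambda$,
$$\big\|\varphi\big(Z(\lambda,\cdot)-Z(\lambda',\cdot)\big)\big\|_4\le C(\lambda-\lambda')^{1/2}.\tag{A.4}$$

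For $Z=W$, the variable in (A.4) is centered normal, with variance at most $(\lambda-\lambda')\sum_t\omega(|t|)$.

For $Z=P_N^{lin}$, it equals $N^{-1/2}\sum_iw_i\varphi(Y_i)$. The weights $w_i\in[0,1]$ add up to $x=N(\lambda-\lambda')$ and are supported on at most $x+2$ consecutive indices. The sum has $L^4$ norm at most $C\sqrt x$, by Lemma A.2 a) if $x\ge1$ and by the triangle inequality if $x<1$. This proves (A.4).

Put $Z_{j,k}(\lambda,u)=Z([\lambda]_j,[u]_k)$, with $Z_{j,k}=0$ if $j=-1$ or $k=-1$. For $j,k\ge0$, let
$$D_{j,k}=Z_{j,k}-Z_{j-1,k}-Z_{j,k-1}+Z_{j-1,k-1}.$$
This function depends only on $([\lambda]_j,[u]_k)$, so it has at most $4\cdot2^{j+k}$ values. For $k\ge1$, each value is an increment of $Z$ over a rectangle with sides at most $2^{-j}$ and $2^{-k}$. For $k=0$, it is an increment in time alone. (When $j=0$, we use $Z(0,\cdot)=0$.) By (A.4), each value has $L^4$ norm at most $C2^{-(j+k)/2}$. Hence
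$$\|D_{j,k}\|_4\le C2^{-(j+k)/4}.$$
Finally, $Z^{(m)}=\sum_{j,k\le m}D_{j,k}$ converges to $Z$ by continuity. Summing the last bound over all $(j,k)$, and over those with $\max(j,k)>m$, gives the two claims. ∎

The existence of $W$ can also be read off here. By Lemma A.2 c), $c$ is a limit of covariance kernels, so a Gaussian field with the required covariance exists. The variance bound behind (A.4) and Kolmogorov's criterion give a continuous version on $[0,1]^2$.

**Step 2: Replacement** Fix $q$ triples $(\lambda_a,u_a,\ell_a)\in[0,1]^2\times\{1,\ldots,d\}$. For a process $Z$, write $\vec Z=(Z[\ell_a](\lambda_a,u_a))_{a\le q}$, a vector in $\mathbb R^q$ with the maximum norm.

**Lemma A.4.** *We have $\mathcal D(\vec P_N,\vec W)\le CqN^{-s}$, where $C$ does not depend on $q$ or the triples.*

*Proof.* Let $Q_N(\lambda,u)=N^{-1/2}\sum_{i\le\lambda N}\varepsilon_i(u)$. By (A.1), the sequence $N^{\gamma/J}(Y_i-\varepsilon_i)[\ell_a](u_a)$ is admissible. Lemma A.2 a) then gives $\mathbb E|\vec P_N-\vec Q_N|\le CqN^{-\gamma/J}$. It remains to show that $\mathcal D(\vec Q_N,\vec W)\le CqN^{-1/18}$. We take $W$ independent of the data.

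*Smoothing.* Let $h:\mathbb R^q\to\mathbb R$ be 1-Lipschitz, and let $\sigma>0$. Fix a smooth probability density $\psi$ supported in $[-1,1]$, and put
$$\Psi(z)=\prod_{a\le q}\psi(z[a]),\qquad f(x)=\int h(x+\sigma z)\Psi(z)\,dz.$$
Then $|f-h|\le\sigma$. If $\partial$ is a partial derivative of order $r\in\{1,2,3\}$, then $\int\partial\Psi=0$, and so
$$|\partial f(x)|=\sigma^{-r}\Big|\int\{h(x+\sigma z)-h(x)\}\,\partial\Psi(z)\,dz\Big|\le C\sigma^{1-r}.\tag{A.5}$$
The constant does not depend on $q$, because at most three factors of $\Psi$ are differentiated.

*Blocks.* Let $K=\lceil N^{1/3}\rceil$. Write $\vec Q_N=U_1+\dots+U_K$, where
$$U_k[a]=Q_N[\ell_a]\big(\lambda_a\wedge\tfrac kK,u_a\big)-Q_N[\ell_a]\big(\lambda_a\wedge\tfrac{k-1}K,u_a\big).$$
Write $\vec W=G_1+\dots+G_K$ in the same way. The $G_k$ are independent and centered.

Put $b_k=\lfloor N(k-1)/K\rfloor$ and $t_{k,a}=(\lambda_a\wedge\frac kK)-(\lambda_a\wedge\frac{k-1}K)\le1/K$. Then $\sqrt N\,U_k[a]$ is a sum of consecutive variables $\varepsilon_i[\ell_a](u_a)$, starting at $i=b_k+1$. The number of summands differs from $Nt_{k,a}$ by at most 1. Moreover,
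$$\mathbb EG_k[a]G_k[a']=\min(t_{k,a},t_{k,a'})\,c[\ell_a,\ell_{a'}](u_a,u_{a'}).$$
Parts a) and c) of Lemma A.2 therefore give
$$\|U_k[a]\|_3+\|G_k[a]\|_3\le CK^{-1/2},\qquad\big|\mathbb EU_k[a]U_k[a']-\mathbb EG_k[a]G_k[a']\big|\le C/N.$$

*Exchanging the blocks.* Let $T_k=U_1+\dots+U_{k-1}$, which is $\mathcal F_{b_k}$-measurable. Let $f_k(x)=\mathbb Ef(x+G_{k+1}+\dots+G_K)$, which also satisfies the bound (A.5). By telescoping,
$$\mathbb Ef(\vec Q_N)-\mathbb Ef(\vec W)=\sum_{k=1}^K\Delta_k,\qquad\Delta_k=\mathbb Ef_k(T_k+U_k)-\mathbb Ef_k(T_k+G_k).$$
Expand both terms of $\Delta_k$ to second order at $T_k$. Since $U_k$ and $G_k$ are centered and $G_k$ is independent of $T_k$,
$$\begin{aligned}
\Delta_k={}&\sum_a\operatorname{Cov}\big(\partial_af_k(T_k),U_k[a]\big)+\frac12\sum_{a,a'}\operatorname{Cov}\big(\partial_a\partial_{a'}f_k(T_k),U_k[a]U_k[a']\big)\\
&+\frac12\sum_{a,a'}\mathbb E\big[\partial_a\partial_{a'}f_k(T_k)\big]\big\{\mathbb EU_k[a]U_k[a']-\mathbb EG_k[a]G_k[a']\big\}+R_k.
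\end{aligned}\tag{A.6}$$
By (A.5) and Lemma A.2 b), the first sum is at most $CqN^{-1/2}$ in absolute value, and the second at most $Cq^2/(\sigma N)$. The covariance comparison above bounds the third by $Cq^2/(\sigma N)$ as well. The remainder satisfies
$$|R_k|\le C\sigma^{-2}\,\mathbb E\Big\{\Big(\sum_a|U_k[a]|\Big)^3+\Big(\sum_a|G_k[a]|\Big)^3\Big\}\le C\sigma^{-2}q^3K^{-3/2}.$$
Summing over $k$ yields
$$|\mathbb Eh(\vec Q_N)-\mathbb Eh(\vec W)|\le2\sigma+C\Big(\frac{qK}{\sqrt N}+\frac{q^2K}{\sigma N}+\frac{q^3}{\sigma^2\sqrt K}\Big).$$
With $\sigma=qN^{-1/18}$, every term on the right is at most $CqN^{-1/18}$. ∎

**Proof of Theorem 4.1.** The map $Z\mapsto Z^{(m)}$ is a linear contraction. Lemma A.3 therefore gives
$$\|P_N-P_N^{(m)}\|_1+\|W-W^{(m)}\|_1\le2N^{-1/4}+C2^{-m/4}.$$
If $h$ is 1-Lipschitz on $L^\infty$, then $h(Z^{(m)})$ is a 1-Lipschitz function of the $q=d(2^m+1)^2$ grid values of $Z$. Lemma A.4 and the triangle inequality give
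$$\mathcal D(P_N,W)\le C\big(N^{-1/4}+2^{-m/4}+4^mN^{-s}\big).$$
For $m=\lceil\frac{4s}9\log_2N\rceil$, the right side is at most $CN^{-s/9}$. By Lemma A.1, this proves (4).

Finally, $L\le C$ for a fixed or unbounded domain, and $L\le CN^{\rho/2}$ for a growing domain. So (5) follows from (4) and (1). ∎
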